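# Kähler quantization and the lifting of reduced observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huebschmann proved that, under Kähler reduction by a compact Lie group, an invariant quantizable observable descends to the singular reduced space, compatibly with quantization. We prove the converse. Over a Stein open subset of the reduced space, every reduced quantizable observable is the class of an invariant complex valued one. Nothing is assumed about the momentum mapping or the singularities. The same holds for observables of any finite order, and on the closure of every stratum. For compact reduced spaces we prove a global converse under four geometric conditions, two of which suffice for a torus. Examples show that none of the four can be omitted.

## Introduction

A quantum system consists of states and observables, so a comparison of quantization with reduction has to account for both. For Kähler manifolds, the states were compared by Guillemin and Sternberg [5] and, for singular quotients, by Sjamaar [20]. The main theorem of Huebschmann [9, Theorems 3.6 and 3.8] adds the observables. It says that an invariant quantizable function has a quantizable class on the stratified reduced space, and that the comparison map between the state spaces intertwines the two operators.

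This correspondence goes in one direction only. The reduced quantizable observables are defined by the Poisson algebra and the complex structure of the quotient. Quantization after reduction might therefore produce operators which reduction after quantization does not. In this paper we determine to what extent this happens.

Our main result is that the singularities never produce such operators. Over any Stein open set in the reduced space, every reduced quantizable observable lifts to an invariant one (Theorem 3.2). The two procedures thus give the same Lie algebra of quantum observables (Corollary 3.3). The momentum mapping need not be proper or admissible. The lifting theorem covers observables which are polynomial of any degree along the polarization, those of [9] having degree one. It also covers the closures of the strata, which need not be normal, so it applies to the whole costratified quantum space. Observables are complex valued here. For unitary representations, real quantizable observables have real lifts.

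One would like the converse to hold globally for every compact Kähler manifold. This is false. We prove it when there is a stable point and the unstable points and the points with infinite stabilizer satisfy three codimension bounds (Theorem 4.1). We also show that each of these hypotheses is needed. For a semisimple group, reduction is then an isomorphism on quantizable observables. For flag manifolds there is a version for all orders (Theorem 4.2). We do not know whether that version extends to other compact manifolds.

The method is to regard the Taylor series of an invariant smooth function as a formal function on a cotangent bundle. We show that vanishing over a stratum is inherited by the holomorphic part of this series. A smooth extension of a reduced observable then gives a formal holomorphic lift, and faithful flatness gives a convergent one. The last step is modelled on Malgrange's theorem that a smooth, weakly holomorphic function on an analytic set is holomorphic [14]. The use of a twisted cotangent bundle as a complexification is familiar, see [4]. A related notion of quantizable function of higher order occurs in [1].

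Most other work on singular Kähler reduction concerns the states; see [23], [11] and, recently, [3], as well as [8] for CR manifolds. Invariant Toeplitz operators are compared asymptotically, at regular values, in [6] and [13]. Algebraic reduction is treated in [22]. The closest lifting theorems are those of Schwarz for affine quotients. For orthogonal representations, the vector fields tangent to the strata lift [18], and for 2-large actions all differential operators lift [19]. For general representations, tangency to the strata is not enough, even for Killing fields; see (5.2). Our theorem gives a criterion for every representation: a vector field lifts if and only if its hamiltonian belongs to the reduced Poisson algebra.

## 1. Observables on spaces with singularities

**(1.1)** *Kähler reduction.* Let $G$ be a compact Lie group. Let $(N,\omega)$ be a Kähler manifold with a holomorphic $G^{\mathbb C}$-action such that $G$ preserves $\omega$. Let $L$ be a $G$-equivariant hermitian holomorphic line bundle of curvature $-i\omega$, and let $\mu$ be the associated momentum mapping. Put $Z=\mu^{-1}(0)$ and $N^{\rm red}=Z/G$. Let $N^{\rm ss}$ be the set of points whose $G^{\mathbb C}$-orbit closure meets $Z$. We use the following known facts.

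(a) ([7], [20]) The set $N^{\rm ss}$ is open, and the $G^{\mathbb C}$-orbits through $Z$ are closed in it. The space $N^{\rm red}$ is a normal complex space, and the orbit map extends to an invariant holomorphic map $\pi\colon N^{\rm ss}\to N^{\rm red}$ with $\mathcal O_{N^{\rm red}}=(\pi_*\mathcal O)^G$. The *strata*, that is, the components of the orbit type subsets, are complex submanifolds, and their reduced symplectic forms are Kähler.

(b) ([7], [20]) Let $x\in Z$ have stabilizer $H\subseteq G$, and let $W=T_xN/T_x(G^{\mathbb C}x)$. Then $x$ has a neighbourhood $U=\pi^{-1}(\Omega)$ which is equivariantly biholomorphic to a saturated neighbourhood of $[1,0]$ in the affine variety
$$X=G^{\mathbb C}\times_{H^{\mathbb C}}W.$$
This identifies $\Omega$ with a neighbourhood of the vertex in the cone $B=W/\!/H^{\mathbb C}$. If $q=|H/H^0|$ and $\Omega$ is small, then $L^q$ has an invariant holomorphic frame $\sigma$ on $U$.

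(c) ([16]) If $\mathcal F$ is a coherent $G^{\mathbb C}$-sheaf, then $(\pi_*\mathcal F)^G$ is coherent.

(d) ([21, §2]) By the local normal form, near $Gx$ the pair $(N,Z)$ is equivariantly diffeomorphic to $(G\times_HE,\,G\times_HC_0)$. Here $E$ is a real representation of $H$ and $C_0\subseteq E$ is an algebraic cone.

**(1.2)** *Observables of finite order.* Choose holomorphic coordinates $z_j$ on $N$ and a holomorphic frame of $L$ of squared length $e^{-\phi}$. Put $\xi_j=\partial\phi/\partial z_j$. The forms $dz_j,d\xi_j$ are a basis of the complex cotangent space. In the dual frame, the $\partial/\partial\xi_j$ span the vectors of type $(0,1)$. With the sign conventions of [9], for holomorphic $p$,
$$
D_pF:=-i\{F,p\}=\sum_j\frac{\partial p}{\partial z_j}\,\frac{\partial F}{\partial\xi_j}.
\tag{1.2.1}
$$
The operators $D_p$ commute. We say that a complex valued smooth function $F$ has *order* $\le m$ if
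$$
D_{p_0}\cdots D_{p_m}F=0
\tag{1.2.2}
$$
for all germs of holomorphic functions $p_0,\dots,p_m$.

By induction on $m$, this means that $F$ is a polynomial of degree $\le m$ in $\xi$ with holomorphic coefficients. These functions form a locally free $\mathcal O_N$-module $\mathcal P^m$. A potential $\phi$ identifies it with $\bigoplus_{j\le m}S^j\mathcal T$, where $\mathcal T$ is the holomorphic tangent sheaf.

The functions of order $\le1$ are those which preserve the polarization, and we call them *quantizable*. Such a function determines a holomorphic vector field $v_F$ by $v_F(p)=D_pF$. For $k\geq1$ it acts on holomorphic sections of $L^k$ by Kostant's operator
$$
\widehat F=-\tfrac ik\nabla_{\{F,\cdot\}}+F.
\tag{1.2.3}
$$

**(1.3)** *Reduced observables and states.* Let $\Sigma\subseteq N^{\rm red}$ be a closed union of strata, for instance $N^{\rm red}$ or the closure of one stratum. Let $Z_\Sigma$ be its preimage in $Z$, and let $\mathcal O_\Sigma$ be its reduced structure sheaf.

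A function on an open part of $\Sigma$ is *smooth* if it is locally the restriction to $Z_\Sigma$ of an invariant smooth function. Hamiltonian flows of invariant functions preserve the preimage in $Z$ of each stratum. Hence the smooth functions on $\Sigma$ form a Poisson algebra, whose bracket can be computed on the strata.

A *reduced observable of order* $\le m$ is a smooth function on $\Sigma$ satisfying (1.2.2) for all germs of holomorphic functions on $N^{\rm red}$. For $m=1$ we call it *quantizable*. This agrees with the definition in [9]; see Remark 3.4.

A *state of level* $k\ge0$ on $\Sigma$ is a section $s$ of $L^k$ over $Z_\Sigma$ with two properties. It is locally the restriction of an invariant smooth section, and $\nabla_{\{p,\cdot\}}s=0$ for all holomorphic germs $p$ on $N^{\rm red}$. The states of level $0$ are the observables of order $0$. The states of level $1$ on the closures of the strata realize the costratified quantum space of [9] by sections.

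A quantizable $f$ acts on states by (1.2.3). The operator $\widehat f$ is Kostant's operator on each stratum, and it can be computed from any invariant smooth extensions of $f$ and $s$.

## 2. Taylor series and reduction

Fix $x\in Z$ and $y=\pi(x)$, and use the notation of (1.1)(b). Let $\mathcal O_y$ be the analytic local ring of $N^{\rm red}$ at $y$, and let $\widehat{\mathcal O}_y$ be its completion.

**(2.1)** *The potential.* The function $\phi=-q^{-1}\log|\sigma|^2$ is an invariant Kähler potential on $U$. The set $Z\cap U$ consists of the points where $\partial\phi$ annihilates the tangent space of the $G^{\mathbb C}$-orbit. We claim that
$$
\text{for each } z\in Z\cap U \text{ there is } p\in\mathbb C[B]=\mathbb C[X]^G \text{ with } dp(z)=\partial\phi(z).
\tag{2.1.1}
$$
Indeed, $\partial\phi(z)$ is conormal to the closed orbit $G^{\mathbb C}z$ and is fixed by the stabilizer. It therefore defines an invariant element of $I/I^2$, where $I$ is the ideal of the orbit. By reductivity this element lifts to an invariant $p\in I$.

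Apply this at $z=x$ and replace $\sigma$ by $e^{qp}\sigma$. We may thus assume that $\partial\phi(x)=0$.

**(2.2)** *The Taylor map.* Let
$$S=\mathbb C[T^*X]^G=\bigoplus_{j\ge0}S_j,$$
graded by the degree along the fibres. Then $S_0=\mathbb C[B]$, and each $S_j$ is a finite $S_0$-module. Writing $\mathfrak m=(\mathfrak g^{\mathbb C}/\mathfrak h^{\mathbb C})^*$, we have
$$
T^*X\cong G^{\mathbb C}\times_{H^{\mathbb C}}(\mathfrak m\oplus W\oplus W^*),\qquad S=\mathbb C[\mathfrak m\oplus W\oplus W^*]^H.
$$
Scalar multiplication on $W$ gives a second grading. Adding twice the first grading to it gives a positive grading, with weights $2,1,1$ on the three summands. The completion of $S$ at the origin is
$$\widehat S=\prod_j\widehat{\mathcal O}_y\otimes_{S_0}S_j.$$

The map $\partial\phi\colon U\to T^*X$ is $G$-equivariant and sends $x$ to the zero covector $0_x$. The forms $dz_j,d\xi_j$ are a basis at $x$. Hence pullback identifies formal holomorphic series on $T^*X$ at $0_x$ with all complex formal series on the real manifold $N$ at $x$. This identification commutes with $H$ and $\mathfrak g$, and the invariants on the holomorphic side form $\widehat S$.

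Let $\mathcal E$ be the ring of germs along $Gx$ of invariant smooth functions. Taylor expansion now gives a homomorphism
$$
\tau=(\tau_j)_{j\ge0}\colon\mathcal E\longrightarrow\widehat S.
$$
Its kernel consists of the flat germs. It is onto, by Borel's theorem on a smooth slice followed by averaging. We have $\tau(a\circ\partial\phi)=a$ for $a\in S$. The component $\tau_0\colon\mathcal E\to\widehat{\mathcal O}_y$ is a homomorphism of $\mathcal O_y$-algebras.

For $p\in\mathbb C[B]$, let $D_p$ act on $S$ as the fibre derivative in the direction $dp$. Then (1.2.1) gives
$$
\tau_j(D_pF)=D_p\,\tau_{j+1}(F).
\tag{2.2.1}
$$

The cone $B$ has finitely many orbit type strata. Each is a smooth irreducible locally closed subvariety, stable under scalars. Suppose that $y\in\Sigma$. Near $y$, the set $\Sigma$ coincides with a union of closures of such strata. We denote this union by $\Sigma$ as well, and its ideal by $I(\Sigma)\subseteq\mathbb C[B]$.

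**Theorem 2.3.** *If $F\in\mathcal E$ vanishes on $Z_\Sigma$, then $\tau_0(F)\in I(\Sigma)\widehat{\mathcal O}_y$.*

*Proof.* Completion commutes with finite intersections of ideals. We may therefore assume that $\Sigma$ is the closure of one stratum $Y$ of $B$, of complex dimension $d$. Let $\mathcal I\subseteq\mathcal E$ be the ideal of germs vanishing on $Z_\Sigma$, and put
$$
J=\{a\in S:\ a\circ dp\in I(\Sigma)\ \text{ for all } p\in\mathbb C[B]\}.
$$
The ideal $J$ is homogeneous for both gradings, and $J\cap S_0=I(\Sigma)$. It suffices to prove that $\tau(\mathcal I)=J\widehat S$.

By (2.1.1), $a\circ\partial\phi\in\mathcal I$ for $a\in J$. Since $\tau$ is onto, $\tau(\mathcal I)$ is an ideal, and we obtain a surjection
$$
\widehat S/J\widehat S\longrightarrow\widehat S/\tau(\mathcal I).
\tag{2.3.1}
$$
We show that the source is a domain of dimension at most $2d$ and that the target has dimension $2d$. This forces (2.3.1) to be injective.

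Let $z$ lie on a closed orbit over $Y$. By the slice theorem at $z$, the conormal vectors to this orbit which are fixed by the stabilizer are identified with $T^*_{\pi(z)}Y$. Under this identification $dp(z)$ corresponds to $d(p|_Y)$. Each $a\in S$ thus defines a function on $T^*Y$.

This function is regular. Indeed, where $dp_1,\dots,dp_d$ frame $T^*Y$, it is given by $a\circ\sum t_i\,dp_i$. It is zero exactly when $a\in J$. Hence $S/J$ embeds in the function field of $T^*Y$, and so it is a positively graded domain of dimension at most $2d$. Its completion has the same dimension. The completion is a domain, as one sees from terms of lowest degree.

The target of (2.3.1) is the quotient of $\mathcal E$ by $\mathcal I$ and the flat germs. It depends only on the equivariant diffeomorphism type of the germ of $(N,Z_\Sigma)$, so we may compute it in the model (1.1)(d). There $Z_\Sigma=G\times_HC$, where $C$ is the closure of a union of components of an orbit type subset of $C_0$. In particular, $C$ is a semialgebraic cone.

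If a smooth function vanishes on a cone, so does each homogeneous term of its Taylor series. The target is therefore the completion of the graded ring of $H$-invariant polynomials on $E$, modulo those vanishing on $C$. The dimension of this ring is the dimension of the semialgebraic set $C/H$, embedded by generating invariants. Near its vertex $C/H$ is homeomorphic to $\Sigma$, so that dimension is $2d$. ∎

## 3. Quantization

We begin with the states. For $\Sigma=N^{\rm red}$, the next theorem follows from normality, as in [9, Proposition 3.7]. That argument does not apply to the other strata. For example, for the reflection representation of $S_3$, the closure of the middle stratum is a cuspidal cubic.

**Theorem 3.1.** *Let $\Sigma$ be a closed union of strata, and let $\Omega\subseteq N^{\rm red}$ be a Stein open set. Every state of level $k\ge0$ on $\Sigma\cap\Omega$ is the restriction of an invariant holomorphic section of $L^k$ on $\pi^{-1}(\Omega)$. In particular, the observables of order $0$ are the sections of $\mathcal O_\Sigma$.*

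*Proof.* Let $s$ be a state. We first work near $y\in\Sigma$. Put
$$\Gamma=H/H^0,\qquad X_1=G^{\mathbb C}\times_{(H^0)^{\mathbb C}}W,\qquad B_1=W/\!/(H^0)^{\mathbb C}.$$
Then $X_1\to X$ is an unramified Galois covering with group $\Gamma$. Let $\Sigma_1\subseteq B_1$ be the reduced preimage of $\Sigma$.

The pullback of $L$ has a $G$-invariant holomorphic frame $\sigma_1$. By averaging, we may assume that $\Gamma$ acts on $\sigma_1$ by a character. Write $s=u\sigma_1^k$, where $u$ is a $G$-invariant smooth function transforming by a character $\chi$ of $\Gamma$.

The function $u^q$ descends to $\Sigma$ and is holomorphic on each stratum. So the continuous function $u|_{\Sigma_1}$ is holomorphic off a nowhere dense analytic set, and hence is weakly holomorphic.

Choose a universal denominator $h$ for the germ of $\Sigma_1$ at the vertex. Multiplying its translates together, we may take it to be $\Gamma$-invariant. Then $hu=g$ on $\Sigma_1$ for some holomorphic germ $g$ on $B_1$. We may assume that $g$ transforms by $\chi$.

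The smooth function $(hu-g)^q$ descends to an element of $\mathcal E$ which vanishes on $Z_\Sigma$. The map $\tau_0$ for $X_1$, formed with the pulled back potential, extends the one for $X$. By Theorem 2.3,
$$(h\,\tau_0(u)-g)^q=0$$
in the completed local ring of $\Sigma_1$. This ring is reduced, so $h$ divides $g$ in it. By faithful flatness, $g=hu'$ for a holomorphic germ $u'$ on $\Sigma_1$. Since $h\ne0$ on a dense set, $u=u'$ on $\Sigma_1$. Extend $u'$ to $B_1$ and take its $\chi$-component. The product with $\sigma_1^k$ is a local holomorphic lift of $s$.

An invariant holomorphic section $t$ vanishes on $Z_\Sigma$ if and only if it vanishes on $\pi^{-1}(\Sigma)$, because $t^q/\sigma^k$ is constant on the fibres of $\pi$. By (1.1)(c), such sections form a coherent sheaf on $N^{\rm red}$. Its first cohomology on $\Omega$ vanishes, so the local lifts can be adjusted to agree. ∎

We can now prove the main result.

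**Theorem 3.2.** *Let $\Sigma$ be a closed union of strata, let $\Omega\subseteq N^{\rm red}$ be a Stein open set, and let $m\ge0$. A function on $\Sigma\cap\Omega$ is a reduced observable of order $\le m$ if and only if it is the class of an invariant observable of order $\le m$ on $\pi^{-1}(\Omega)$.*

*Proof.* Restriction is a Poisson map, which gives one implication. For the other we use induction on $m$. The case $m=0$ is part of Theorem 3.1.

Let $f$ have order $\le m$. The functions $D_{p_1}\cdots D_{p_m}f$ have order $0$, so they are sections of $\mathcal O_\Sigma$. They are symmetric in the $p_i$ and are derivations in each $p_i$. Thus they define a section ${\rm symb}(f)$ of the coherent sheaf
$$
\mathcal S=\mathcal Hom\big(S^m\Omega^1_{N^{\rm red}},\,\mathcal O_\Sigma\big).
$$
The same construction gives a morphism of coherent sheaves
$${\rm symb}\colon(\pi_*\mathcal P^m)^G\longrightarrow\mathcal S.$$
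We claim that ${\rm symb}(f)$ is a section of its image.

Fix $y\in\Sigma\cap\Omega$, and let $F\in\mathcal E$ be any invariant smooth extension of $f$. Choose generators $p_1,\dots,p_n$ of the algebra $\mathbb C[B]$ and generators $a_1,\dots,a_r$ of the module $S_m$. For $I=(i_1,\dots,i_m)$, write $D_I=D_{p_{i_1}}\cdots D_{p_{i_m}}$.

Choose $g_I\in\mathcal O_y$ restricting to $D_If$. Then $D_IF-g_I$ vanishes on $Z_\Sigma$. By Theorem 2.3 and (2.2.1),
$$
g_I\equiv\tau_0(D_IF)=D_I\,\tau_m(F)\pmod{I(\Sigma)\widehat{\mathcal O}_y}.
$$
Now $\tau_m(F)$ is a combination of the $a_\nu$ with coefficients in $\widehat{\mathcal O}_y$. Hence the finite linear system
$$
g_I=\sum_\nu c_\nu\,D_Ia_\nu
$$
over $\mathcal O_{\Sigma,y}$ has a solution in the completion. By faithful flatness it has a solution in $\mathcal O_{\Sigma,y}$. Lift the $c_\nu$ to $\mathcal O_y$. Then $\sum_\nu c_\nu\,(a_\nu\circ\partial\phi)$ is an invariant observable of order $\le m$ over a neighbourhood of $y$, and its symbol is ${\rm symb}(f)$. This proves the claim.

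By Cartan's Theorem B, applied to the kernel of ${\rm symb}$, there is an invariant $F_m\in\mathcal P^m(\pi^{-1}\Omega)$ with the same symbol as $f$. The difference between $f$ and the class of $F_m$ has order $\le m-1$, and the induction hypothesis applies. ∎

**Corollary 3.3.** *Let $\Sigma$ and $\Omega$ be as above, and let $\rho$ denote restriction of sections to $Z_\Sigma$. For every quantizable $f$ on $\Sigma\cap\Omega$ there is an invariant quantizable $F$ on $\pi^{-1}(\Omega)$ such that*
$$
\widehat f\,(\rho s)=\rho\,(\widehat Fs)
$$
*for all local invariant holomorphic sections $s$ of all $L^k$, $k\ge1$. The operators $\rho\widehat F$ all vanish if and only if $F$ vanishes on $Z_\Sigma$.*

*Consequently, the Lie algebra of reduced quantum observables is the Lie algebra of invariant quantum observables modulo those which induce zero on the reduced states.*

*Proof.* Take $F$ from Theorem 3.2. The identity holds by (1.3), and by Theorem 3.1 every state is locally of the form $\rho s$.

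It remains to see that $\widehat f=0$ implies $f=0$. Apply $\widehat f$ to $\sigma$ and to $p\sigma$, with $\sigma$ as in (1.1)(b). This gives $D_pf=0$ for all $p$. Then $f$ is holomorphic, and so $0=\widehat f\sigma=f\sigma$. ∎

**Remark 3.4.** In [9], the polarization $P$ is generated by the forms $u\,dp$, with $p$ holomorphic and $u$ a bump function. There $f$ is called quantizable when $[df,P]\subseteq P$. Such an $f$ preserves the polarization of each stratum, so it has order $\le1$. Conversely, if $f$ has order $\le1$, then $\{f,p\}$ is holomorphic by Theorem 3.1. Hence
$$[df,u\,dp]=\{f,u\}\,dp+u\,d\{f,p\}\in P.$$

## 4. Compact reduced spaces

Now let $N$ and $G$ be connected, and let $\mu$ be proper. By [20, §2], the space $N^{\rm red}$ is projective and a power of $L$ descends to an ample bundle on it. Moreover, $N^{\rm us}=N\setminus N^{\rm ss}$ is analytic, and $\rho$ identifies $H^0(N,L^k)^G$ with the states of level $k\ge 1$ on $N^{\rm red}$.

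Let $N^{\rm inf}$ be the analytic set of points whose stabilizer in $G^{\mathbb C}$ has positive dimension. Consider the following conditions.

(i) $Z$ is not contained in $N^{\rm inf}$.

(ii) $\operatorname{codim}N^{\rm us}\ge2$.

(iii) $\operatorname{codim}N^{\rm inf}\ge2$.

(iv) $\operatorname{codim}(N^{\rm us}\cap N^{\rm inf})\ge3$.

Write $\mathfrak g=\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ the centre and $\mathfrak s$ semisimple. Let $\mathcal P^1(N^{\rm red})$ be the Lie algebra of reduced quantizable observables.

**Theorem 4.1.** *Suppose that $N$ is compact and (i)–(iv) hold, or that $G$ is a torus and (i), (ii) hold. Then*
$$
0\longrightarrow\mathfrak z^{\mathbb C}\longrightarrow\mathcal P^1(N)^G\longrightarrow\mathcal P^1(N^{\rm red})\longrightarrow0
$$
*is exact, the first map being given by $\mu$. Thus the isomorphism $\rho$ carries the invariant quantum observables onto the reduced ones. If $N$ is compact and has constant scalar curvature, real reduced quantizable observables have real lifts.*

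*Proof.* By (i), the action embeds $\mathcal V=\mathcal O_N\otimes\mathfrak g^{\mathbb C}$ as a subsheaf of $\mathcal T$. It is a subbundle off $N^{\rm inf}$.

*Step 1. An invariant holomorphic vector field $w$ on $\pi^{-1}(\Omega)$ which kills the invariant holomorphic germs is a section of $\mathcal V$.*

By (i) and (1.1)(b), over the top stratum $\pi$ is a submersion whose fibres are orbits. The preimage of that stratum is dense. So $w$ is a section of $\mathcal V$ off $N^{\rm inf}$. Under (iii), Hartogs' theorem finishes the step.

For a torus we must also cross any divisorial component $\Delta$ of $N^{\rm inf}$. It is a component of the fixed set of a circle, so $w$ is tangent to it. At a general point of $\Delta$, the Lie algebra of the stabilizer acts trivially on $T\Delta$. By (i), it therefore acts faithfully on the normal line. Hence, near that point, $\mathcal V$ is a subbundle of the bundle $\mathcal T(-\log\Delta)$ of vector fields tangent to $\Delta$. So $w$ lies in $\mathcal V$ there too, and Hartogs' theorem applies again.

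*Step 2. The obstruction.*

Let $f\in\mathcal P^1(N^{\rm red})$. By Theorem 3.2 it has lifts $F_\alpha$ over the members $\Omega_\alpha$ of a Stein covering. Their vector fields $v_\alpha$ all induce the derivation $v_f$ of $\mathcal O_{N^{\rm red}}$.

By Step 1, the differences $c_{\alpha\beta}=v_\alpha-v_\beta$ are equivariant holomorphic maps to $\mathfrak g^{\mathbb C}$. The $v_\alpha$ thus define an invariant section $\nu$ of $\mathcal T/\mathcal V$ over $N^{\rm ss}$. The obstruction to lifting $\nu$ to $\mathcal T$ is
$$
c=[c_{\alpha\beta}]\in H^1(N^{\rm ss},\mathcal O)\otimes\mathfrak g^{\mathbb C}.
$$

*Step 3. The $\mathfrak s$-component of $c$ vanishes.*

Here we may assume that $N$ is compact and that (i)–(iv) hold. The sheaf $\mathcal T/\mathcal V$ is locally free off $N^{\rm inf}$. By (ii), $\nu$ therefore extends to $N'=N\setminus(N^{\rm us}\cap N^{\rm inf})$. So $c$ is the restriction of a $G$-invariant element of $H^1(N',\mathcal O)\otimes\mathfrak g^{\mathbb C}$.

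Removing an analytic set of codimension at least three does not change $H^1(\cdot,\mathcal O)$ [17]. Hence $H^1(N',\mathcal O)=H^1(N,\mathcal O)$. By Hodge theory, the connected group $G$ acts trivially on this space. Since $\mathfrak s$ has no nonzero invariant vector, the assertion follows.

*Step 4. The $\mathfrak z$-component of $c$ vanishes.*

Embed $N^{\rm red}$ in a projective space by the states of a suitable level. The operator $\widehat f$ acts on these states. So $v_f$ is the restriction of a projective vector field tangent to $N^{\rm red}$. It therefore belongs to the Lie algebra of a connected linear algebraic group $A$ acting on $N^{\rm red}$.

Let $\chi$ be a character of $G$ which is trivial on the finite stabilizers over the top stratum. The holomorphic functions transforming by $\chi$ form a coherent sheaf $\mathcal L_\chi$ of rank one on $N^{\rm red}$. It is algebraic by GAGA. Its double dual is a line bundle $M$ on the regular locus.

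Each $v_\alpha$ acts on $\mathcal L_\chi$, and hence on $M$, as a first order operator over $v_f$. Up to sign, $v_\alpha-v_\beta$ acts as multiplication by $d\chi(c_{\alpha\beta})$.

When a connected linear algebraic group acts on a normal variety, every line bundle has a linearizable power [10, Proposition 2.4]. So $v_f$ lifts to a global first order operator on a power of $M$, and therefore to one on $M$. This operator differs from $v_\alpha$ by a holomorphic function on the regular part of $\Omega_\alpha$. By normality that function extends to $\Omega_\alpha$. Thus $d\chi(c_{\alpha\beta})$ is a coboundary. The forms $d\chi$ span the dual of $\mathfrak z^{\mathbb C}$, which proves the step.

*Step 5. Conclusion.*

Since $c=0$, the section $\nu$ lifts to a holomorphic vector field $v$ on $N^{\rm ss}$. After averaging, $v$ is invariant. Then $b_\alpha=v-v_\alpha$ is an equivariant holomorphic map to $\mathfrak g^{\mathbb C}$.

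A constant multiple of $\langle\mu,b_\alpha\rangle$ is an invariant quantizable function which vanishes on $Z$ and has vector field $b_\alpha$. Add it to $F_\alpha$. The new lifts differ by invariant holomorphic functions vanishing on $Z$, so they agree. They define a section of the vector bundle $\mathcal P^1$ over $N^{\rm ss}$. By (ii), this section extends to $N$.

Now suppose that $F\in\mathcal P^1(N)^G$ vanishes on $Z$. By Step 1, $v_F$ is an equivariant holomorphic map $N^{\rm ss}\to\mathfrak g^{\mathbb C}$. For compact $N$ this map extends to $N$, and for a torus it descends to $N^{\rm red}$. In both cases it is constant, hence central. So $F$ differs from a central component of $\mu$ by an invariant holomorphic function vanishing on $Z$, that is, by zero.

Finally, on a compact Kähler manifold of constant scalar curvature, $\mathcal P^1(N)$ is stable under complex conjugation, by Lichnerowicz's theorem [12]. The real part of a lift of a real $f$ is then a quantizable lift. ∎

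For flag manifolds there is a version for all orders. Let $N_j$ be the set of points whose stabilizer in $G^{\mathbb C}$ has dimension $j$.

**Theorem 4.2.** *Let $N\subseteq\mathfrak k^*$ be an integral coadjoint orbit of a compact connected group $K$, and let $G\subseteq K$ be closed and connected. Assume (i) and*
$$
\operatorname{codim}N_j\ge j+1\quad(j\ge1),\qquad\operatorname{codim}(N_j\cap N^{\rm us})\ge j+2\quad(j\ge0).
$$
*Then the observables of finite order on $N^{\rm red}$ are precisely the classes of the $G$-invariant polynomials on $\mathfrak k^*$.*

*Proof.* Linear functions on $\mathfrak k^*$ are quantizable, so polynomials have finite order.

For the converse, let $\mathcal X\subseteq(\mathfrak k^{\mathbb C})^*$ be the complex orbit through $N$. It is closed, and it is an affine bundle over $N$, modelled on $T^*N$, with $N$ as a smooth section. Locally, choose linear functions whose vector fields frame $\mathcal T$. They are affine coordinates on the fibres of $\mathcal X$, and they can replace the $\xi_j$ in (1.2). So $\mathcal P^m$ is the sheaf of holomorphic functions on $\mathcal X$ of degree $\le m$ on the fibres. Up to a constant factor, $D_p$ is the fibre derivative along $dp$.

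Let $\mathcal Z\subseteq\mathcal X$ be the zero scheme of the complexification of $\mu$. Its fibre over a point of $N_j$ is empty or is an affine space of dimension $\dim N-\dim G+j$. By the first inequalities, $\mathcal Z$ is a complete intersection in $\mathcal X$, and its smooth irreducible part over $N_0$ is dense. So $\mathcal Z$ is Cohen–Macaulay, reduced and irreducible. By the second inequalities, its part over $N^{\rm us}$ has codimension at least two.

An invariant $F\in\mathcal P^m(\pi^{-1}\Omega)$ which vanishes on $Z$ vanishes on $\mathcal Z$. To see this, let $z\in Z$ lie over the top stratum. The covectors $dp(z)$, with $p$ invariant, span the directions of the fibre $\mathcal Z_z$. All the $D_{p_1}\cdots D_{p_r}F$ vanish at $z$, so $F$ vanishes on $\mathcal Z_z$. The $G^{\mathbb C}$-translates of these fibres are dense, and the assertion follows. The converse holds because $Z\subseteq\mathcal Z$.

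Let $\mathcal K\subseteq\mathcal P^m$ be the subsheaf of functions vanishing on $\mathcal Z$. By Theorem 3.2, the sheaf of reduced observables of order $\le m$ is $(\pi_*(\mathcal P^m/\mathcal K))^G$. Invariant direct images commute with analytification [15]. By GAGA, a global reduced observable is therefore a regular function on the part of $\mathcal Z$ over $N^{\rm ss}$.

Since $\mathcal Z$ is Cohen–Macaulay, this function extends to $\mathcal Z$. Since $\mathcal Z$ is closed in $(\mathfrak k^{\mathbb C})^*$, it extends further to a polynomial. Average this polynomial over $G$. ∎

For example, the hypotheses hold for the space of equilateral $n$-gons in $\mathbb R^3$ when $n\ge5$. This space is singular for even $n$.

## 5. Singular Fock spaces and counterexamples

**(5.1)** *Unitary representations.* Let $N=V$ be a unitary representation, with $\phi=\frac12|z|^2$. Then $V^{\rm ss}=V$ and $V^{\rm red}$ is Stein, so the results of Section 3 are global. Let $\kappa$ be the class of $\phi$ on $V^{\rm red}$.

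**Corollary 5.1.1.** (a) *The real quantizable observables on $\Sigma$ are precisely the classes of the invariant functions $c+\operatorname{Re}\ell+h$. Here $c$ is a real constant, $\ell$ is a linear form and $h$ is a hermitian form.*

(b) *A derivation $v$ of $\mathbb C[V]^G$ is induced by an invariant polynomial vector field if and only if the function $v(\kappa)$ on the top stratum extends to a smooth function on $V^{\rm red}$.*

*Proof.* (a) The listed functions are quantizable. Conversely, lift a real $f$ by Theorem 3.2. Expand the lift as $\sum F_{a,b}$, where $F_{a,b}$ has bidegree $(a,b)$ in $(z,\bar z)$ and $b\le1$. The set $Z_\Sigma$ is stable under complex scalars, so reality gives $F_{a,b}=\overline{F_{b,a}}$ on $Z_\Sigma$. Hence the terms with $a\ge2$ vanish there. Take the real part of the remaining terms.

(b) On the top stratum $\kappa$ is a Kähler potential, so $D_p(v\kappa)=v(p)$ there. If $v\kappa$ extends smoothly, this identity persists by density, and the extension is quantizable. Theorem 3.2 gives an invariant holomorphic lift of $v$. A suitable truncation of its Taylor series is a polynomial lift.

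Conversely, let $\widetilde v$ be a lift of $v$. The function $\phi-\kappa\circ\pi$ is nonnegative and vanishes on $Z$. So $v\kappa$ is the class of the invariant smooth function $\widetilde v(\phi)$. ∎

For the closures of holomorphic nilpotent orbits, it is shown in [9, (4.5)] that the Lie algebra of the maximal compact subgroup consists of quantizable observables. By (a), apart from added constants, there are no other real ones.

**(5.2)** *Smoothness on the strata is not enough.* Let $R=\mathbb C^3\oplus\mathbb C$ be the sum of the representations of ${\rm SU}(2)$ of spins $1$ and $0$. Let
$$
V={\rm Hom}(\mathbb C^2,R)\oplus\mathbb C^2,\qquad G={\rm SU}(2)\times\{(g,t)\in{\rm U}(2)\times{\rm U}(1):t^2\det g=1\}.
$$
The first factor of $G$ acts on $R$ and on the last summand. The second acts by $(M,\ell)\mapsto(Mg^{-1},t^{-1}\ell)$. Its momentum equations are $M^*M=\lambda\,{\rm Id}$ and $|\ell|^2=2\lambda$, for some $\lambda\ge0$.

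Rotate $\ell$ into the line $\mathbb C\ell_-$, with $|\ell_-|=1$, on which the spin operator $J_3$ equals $-\frac12$. The ${\rm SU}(2)$-equations then require ${\rm tr}(M^*J_3M)=\lambda$. The eigenvalues of $J_3$ on $R$ are $1,0,0,-1$, so this is the largest possible value. For $\lambda>0$, the image of $M$ is therefore spanned by a unit vector $r$ of weight $1$ and a vector of weight $0$. It follows that $Z$ is the union of the orbits of the points
$$
M=(|\eta|\,r,\ \eta),\qquad\ell=\sqrt2\,|\eta|\,\ell_-,\qquad\eta\in\ker J_3\cong\mathbb C^2.
$$
All these points with $\eta\neq0$ have the same stabilizer.

The space $\Lambda^2R$ is a sum of two representations of spin $1$. Pairing $\Lambda^2M$ with $\ell^2$ thus gives two invariants $p=(p_1,p_2)$. After scaling, $p=|\eta|^3\eta$. Hence $p$ identifies $V^{\rm red}$ with $\mathbb C^2$. The strata are the origin and its complement, and $\kappa=2|p|^{1/2}$.

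The group ${\rm U}(2)$ therefore acts on $V^{\rm red}$ by holomorphic isometries preserving the strata. Its hamiltonians are real, continuous, and quantizable on each stratum. If a linear vector field on $\mathbb C^2$ lifts, then by homogeneity it lifts to ${\rm End}_G(V)$. This space has dimension $3$, whereas $\mathfrak{gl}_2$ has dimension $4$. So one of these Killing fields has no lift.

**(5.3)** *Each condition in Theorem 4.1 is needed.* Suppose that $H^1(N^{\rm red},\mathcal O)=0$. Then every holomorphic vector field on $N^{\rm red}$ which lifts locally is of the form $v_f$ with $f$ quantizable. Indeed, local lifts $v$ give local observables $\partial\phi(v)$, and their classes differ by holomorphic functions.

In each example below $N$ is compact and three of the four conditions hold. In each we find a locally liftable vector field which does not lift to $N$. For the vector fields on flag manifolds, see [2].

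*Failure of* (i). Let $N$ be the $7$-dimensional manifold of isotropic planes in symplectic $\mathbb C^6$. Let the circle act with weights $1,0,0,0,0,-1$, and reduce at an extreme value. Then $Z=N^{\rm red}=\mathbb P^3$.

The unstable planes are those contained in a fixed hyperplane, and they form a set of codimension $2$. The fixed set has codimension $4$. The invariant vector fields form $\mathbb C\oplus\mathfrak{sp}_4$, of dimension $11$. Those on $\mathbb P^3$ form a space of dimension $15$.

*Failure of* (ii). Let the circle act diagonally on $(\mathbb P^1)^3$, with $L=\mathcal O(2,2,2)$. Reduce at the integer between the two lowest critical values. The fixed points are isolated, and $N^{\rm red}=\mathbb P^2$ is a free quotient. The invariant vector fields form a space of dimension $3$, and those on $\mathbb P^2$ one of dimension $8$.

For the last two examples, let $g$ be a nondegenerate quadratic form on $\mathbb C^3$. Put
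$$
Q=\{[v_1:v_2:y]\in\mathbb P(\mathbb C^2\oplus\mathbb C^2\oplus\mathbb C^3):\ \det(v_1,v_2)=g(y)\}.
$$
The group $G={\rm SU}(2)$ acts on $v_1$ and $v_2$.

*Failure of* (iii). Let $\mathcal N$ be the null correlation bundle on $\mathbb P^3$. It has rank two and trivial determinant. It is not homogeneous, since its jumping lines are the isotropic ones. Replace $(v_1,v_2)$ by an element $v$ of $\mathbb C^2\otimes\mathcal N$. This gives a bundle $N\to\mathbb P^3$ with fibre $Q$. Polarize it by $\mathcal O(1)$ twisted by a sufficiently ample bundle on the base.

Then $N^{\rm us}=\{y=0\}$ has codimension $3$, and $N^{\rm red}=\mathbb P^2\times\mathbb P^3$. Vector fields on $\mathbb P^3$ lift locally, because $N\to\mathbb P^3$ is locally trivial.

The flow of a global invariant lift would preserve the fixed set $\{v=0\}=\{g=0\}\times\mathbb P^3$ and would act on its normal bundle. On $\{y\}\times\mathbb P^3$ that bundle is $\mathbb C^2\otimes\mathcal N$. So the flow would preserve $\mathcal N$, and some vector field on $\mathbb P^3$ does not lift.

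*Failure of* (iv). Let $N=Q\times\mathbb P^1$, with the diagonal action and $L=\mathcal O(2,1)$. Write $[w]$ for the point of $\mathbb P^1$. The invariants are generated by $y$ and by $x_j=\det(v_j,w)$, $j=1,2$.

Thus $N^{\rm us}=\{y=0\}\cup\{x=0\}$ has codimension $2$. The action on $N^{\rm ss}$ is free, and $N^{\rm red}=\mathbb P^2\times\mathbb P^1$. The invariant vector fields form the centralizer $\mathfrak{so}_3\oplus\mathfrak{sl}_2$ of $\mathfrak g$ in $\mathfrak{so}_7\oplus\mathfrak{sl}_2$, of dimension $6$. Those on $N^{\rm red}$ form a space of dimension $11$.

Where (ii) holds, a lift over $N^{\rm ss}$ would extend to $N$. So these examples also show that the Stein hypothesis cannot be dropped from Theorem 3.2.

**Remark 5.4.** For a general metric, complex valued lifts cannot be avoided. Let the circle act on $\mathbb P^3$ with weights $1,1,-1,-1$. Let $F$ be a real invariant quantizable function for the Fubini–Study form $\omega$, with nonconstant class $f$. Choose a small real invariant function $u$ which vanishes near $Z$ and satisfies $\{F,u\}\ne0$.

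The form $\omega+i\partial\bar\partial u$ has the same reduced stratified Kähler space as $\omega$. For this form, the lifts of $f$ are the functions $F'+v_{F'}(u)$ with $F'\in F+\mathbb C\mu$. If one of them were real, then $F'$ would be real near $Z$, and hence everywhere. Its imaginary part would then be $-\frac12\{F,u\}$, which is not zero. So $f$ has no real quantizable lift.
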